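\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{bm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}

\title[A short proof of a change of variable formula]{A short proof of a change of variable formula for multi-dimensional optimal stopping problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cai and De Angelis. It states that It\^o's formula holds for a $C^1$ function $U:\R_+\times\R^m\to\R$ which is $C^{1,2}$ off a surface that is monotonic in each variable, provided that the second order part of the generator applied to $U$ is locally bounded. The proof estimates the flux of one continuous vector field through a cube by cutting the cube into smaller ones. The surface enters only through the number of small cubes that it crosses. No one-sided limits of the second order derivatives at the surface are needed.
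\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the change of variable formula of Cai and De Angelis \cite[Thm.\ 2.1]{CDA}. That formula concerns a process $U(t,\bm X_t)$, where $\bm X$ is a possibly degenerate diffusion in $\R^m$ with an additional c\`adl\`ag term of bounded variation. The function $U$ is continuously differentiable, and it has second order spatial derivatives away from the boundary $\partial\cC$ of an open set $\cC$. In the motivating case $U$ is the value function of an optimal stopping problem and $\cC$ is its continuation set (see \cite{PS}). Two features put the result outside the reach of the classical It\^o formula:
\begin{itemize}
\item[(i)] near $\partial\cC$ there is no control on the individual derivatives $U_{x_ix_j}$, but only on the sum $\sum_{i,j}\beta^{ij}U_{x_ix_j}$, where $\beta$ is the diffusion matrix;
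\item[(ii)] the boundary is only known to be monotonic in each variable, and it may have jumps.
\end{itemize}

Let us recall the neighbouring results; a fuller survey is in \cite{CDA}. Russo and Vallois \cite{RV} and F\"ollmer and Protter \cite{FP} do without second order derivatives, at the price of a quadratic covariation term in the formula. The It\^o--Krylov formula \cite[Ch.\ 2, Sec.\ 10]{Kr} has the classical form, but it needs every second order derivative to be locally in a suitable $L^p$ space. Peskir \cite{Pe05,Pe07} allows the gradient to jump across the boundary and obtains a local time term. In several dimensions he requires the boundary, evaluated along the process, to be a semi-martingale. Alsmeyer and Jaeger \cite{AJ} treat $C^1$ functions when all coordinates but one have bounded variation. More recently, De Angelis, Livieri and Ghio \cite{DLG} have relaxed the regularity required in \cite{CDA} in a setting with a single diffusive coordinate.

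The only earlier proof of the multi-dimensional theorem that we know of is the one in \cite{CDA}. There $U$ is averaged over small cubes, and the problem is reduced to a uniform bound on the second order term in It\^o's formula for the averages. We keep this reduction. Most of the work in \cite{CDA} goes into the bound. Each entry of the Hessian of the average is decomposed according to the position of the cube relative to the boundary and to a shifted copy of it. This involves a generalised inverse of the boundary in each spatial variable, a family of remainder terms and a discussion of the possible directions of monotonicity.

We replace that analysis by one observation. Up to a bounded error, the quantity to be estimated is the flux of the \emph{continuous} field $\beta\nabla U$ through a cube of $\R^{m+1}$, divided by the volume of the cube. Cut the cube into $N^{m+1}$ equal subcubes. On those that avoid $\partial\cC$ the divergence theorem applies. By monotonicity there are only $O(N^m)$ others, and by continuity each of them carries a flux $o(N^{-m})$. Hence the boundary contributes nothing.

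The ingredients of this argument are classical. Subdivision of this kind comes from the theory of removable singularities of continuous analytic functions, which goes back to Painlev\'e (see Besicovitch \cite{Be} and Saks and Zygmund \cite{SZ}). For the divergence of continuous vector fields, removable sets are characterised by the work of de Valeriola and Moonens \cite{VM} and Ponce \cite{Po}. Our count of subcubes is the familiar bound on the edge boundary of a monotone subset of a grid. The bounded error mentioned above is a commutator in the sense of Friedrichs \cite{Fr}, and a term of the same kind is estimated in \cite{CDA}. Our contribution is to put these ideas together into a short proof of the theorem. None of the results just quoted is used as an input: besides calculus, we need only the classical It\^o formula and the continuity of the stochastic integral.

Section \ref{sec:results} contains the setting and the theorem. Section \ref{sec:appl} recalls briefly how the theorem is used in optimal stopping. The proof is in Section \ref{sec:proof}, which does not depend on Section \ref{sec:appl}.

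\section{Setting and main result}\label{sec:results}

Let $E:=\R_+\times\R^m$, with its relative topology. We write its points as $z=(t,\bm x)=(z_0,z_1,\ldots,z_m)$. Subscripts on functions denote partial derivatives, $\nabla$ is the gradient in $\bm x$, and sums over $i$ and $j$ run from $1$ to $m$.

A filtered probability space $(\Omega,\cF,(\cF_t)_{t\ge0},\Prob)$ carries an $m$-dimensional Brownian motion $\bm B$ and an adapted c\`adl\`ag process $\bm A=(A^1,\ldots,A^m)$ of bounded variation with $\bm A_0=\bm 0$. The continuous part of $A^i$ is $A^{c,i}$ and its total variation is $|A^i|$. Let $\bm X$ solve
\begin{equation}\label{eq:sde}
\ud X^i_t=\alpha^i(Z_{t-})\,\ud t+\sum_{j}\sigma^{ij}(Z_{t-})\,\ud B^j_t+\gamma^i(Z_{t-})\,\ud A^i_t,\qquad \bm X_0=\bm x,
\end{equation}
where $Z_t:=(t,\bm X_t)$. The coefficients are measurable functions on $E$ such that, $\Prob$-a.s.\ for all $T\ge0$,
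\begin{equation}\label{eq:int}
I_T:=\sum_i\int_0^T|\gamma^i(Z_{u-})|\,\ud|A^i|_u+\int_0^T\Big(\sum_i|\alpha^i|+\sum_{i,j}|\sigma^{ij}|^2\Big)(Z_{u-})\,\ud u<\infty.
\end{equation}
The diffusion matrix is $\beta:=\sigma\sigma^\top$. Finally, for a function $b_1:\R_+\times\R^{m-1}\to\R$ we set
\[
\cC:=\{(t,\bm x)\in E: x_1>b_1(t,x_2,\ldots,x_m)\},\qquad \cD:=E\setminus\cC,
\]
and we suppose that $\cC$ is open. Thus $E\setminus\partial\cC$ is the union of $\cC$ and of the interior $\cD^\circ$ of $\cD$.

\begin{theorem}\label{thm:main}
Suppose that:
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} Each $\beta^{ij}$ is locally Lipschitz on $E$, and $\Prob(Z_{t-}\in\partial\cC)=0$ for a.e.\ $t\ge0$.
\item\label{A2} $U\in C^1(E)\cap C^{1,2}(E\setminus\partial\cC)$, and for each compact $K\subset E$ there is a constant $c_K$ such that
\[
L:=\sum_{i,j}\beta^{ij}U_{x_ix_j}\quad\text{satisfies}\quad |L|\le c_K\ \text{ on }K\setminus\partial\cC.
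\]
\item\label{A3} The function $b_1$ is monotonic in each of its variables when the others are fixed.
\end{enumerate}
Then, $\Prob$-a.s.\ for all $t\ge0$,
\begin{equation}\label{eq:ito}
\begin{aligned}
U(Z_t)={}&U(Z_0)+\int_0^t\Big[\Big(U_t+\sum_i\alpha^iU_{x_i}\Big)(Z_{u-})+\tfrac12\one_{\{Z_{u-}\notin\partial\cC\}}L(Z_{u-})\Big]\ud u\\
&+\sum_i\int_0^t(\gamma^iU_{x_i})(Z_{u-})\,\ud A^{c,i}_u+\sum_{u\le t}\big(U(Z_u)-U(Z_{u-})\big)\\
&+\sum_{i,j}\int_0^t(\sigma^{ij}U_{x_i})(Z_{u-})\,\ud B^j_u.
\end{aligned}
\end{equation}
\end{theorem}

This is \cite[Thm.\ 2.1]{CDA} with one hypothesis removed. There the derivatives $U_{x_ix_j}$ must also extend continuously from $\cD^\circ$ to $\cD$, whereas here they may explode on both sides of $\partial\cC$. In \ref{A3} the direction of monotonicity in one variable is allowed to depend on the values of the others.

\begin{remark}[Other boundaries]\label{rem:bdry}
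Assumption \ref{A3} is used only to show that, when a cube is cut into $N^{m+1}$ equal subcubes, $O(N^m)$ of them have an interior point on $\partial\cC$. The theorem therefore holds for every open set $\cC$ with this property. One example is the region between two monotonic surfaces, since the count can be made for each surface separately. Another is a locally Lipschitz $b_1$, monotonic or not, since its graph meets a bounded number of subcubes in each of the $N^m$ columns parallel to the $x_1$-axis.
\end{remark}

\begin{remark}[Coordinates of bounded variation]
If the $k$-th row of $\sigma$ vanishes identically, so do the $k$-th row and column of $\beta$. The derivatives $U_{x_kx_j}$ and $U_{x_jx_k}$ then play no role in the proof and need not exist. The same is noted in \cite{CDA}.
\end{remark}

\section{Applications in optimal stopping}\label{sec:appl}

We indicate how \ref{A2} is checked in practice, following \cite[Sec.\ 3]{CDA}, where several concrete problems are discussed. Let $\bm A\equiv\bm0$. Let the drift $\alpha$ and a measurable discount rate $r$ be locally bounded on $E$, and put
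\[
\cL f:=f_t+\tfrac12\sum_{i,j}\beta^{ij}f_{x_ix_j}+\sum_i\alpha^if_{x_i}-rf.
\]
Suppose that the value function $U$ of a stopping problem with gain $G$ belongs to $C^1(E)\cap C^{1,2}(E\setminus\partial\cC)$, with $\cL U=0$ in $\cC$ and $U=G$ on $\cD$. Define $H:=\cL G$ on $\cD^\circ$ and $H:=0$ elsewhere. Off the boundary we have
\[
L=2\Big(H+rU-U_t-\sum_i\alpha^iU_{x_i}\Big),
\]
so \ref{A2} holds whenever $H$ is locally bounded on $E$. If \ref{A1} and \ref{A3} hold too, then with $\Pi_t:=\int_0^tr(Z_u)\,\ud u$ the theorem and the product rule give
\[
\mathrm{e}^{-\Pi_t}U(Z_t)=U(Z_0)+\int_0^t\mathrm{e}^{-\Pi_u}H(Z_u)\,\ud u+\sum_{i,j}\int_0^t\mathrm{e}^{-\Pi_u}(\sigma^{ij}U_{x_i})(Z_u)\,\ud B^j_u.
\]
Integral equations for optimal boundaries are derived from this identity. By Remark \ref{rem:bdry} it is also available when the continuation set lies between two monotonic boundaries.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

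In Section \ref{sec:reduce} we reduce the theorem to a deterministic bound, which is proved in Section \ref{sec:bound}.

A \emph{cube} is a set $Q=Q_h(z):=z+[0,h]^{m+1}$ with $h>0$, so time is one of its coordinates. Its volume is $|Q|=h^{m+1}$. We write $Q^i:=\{y\in Q:y_i=z_i\}$ for its lower face in the direction of the $i$-th unit vector $e_i$, and $\ud S$ for the $m$-dimensional Lebesgue measure on that face.

\subsection{Reduction to a uniform bound}\label{sec:reduce}

Extend $U$ to a $C^1$ function on $\R^{m+1}$ by setting $U(-t,\bm x):=2U(0,\bm x)-U(t,\bm x)$ for $t>0$, and let
\[
U^h(z):=\frac1{h^{m+1}}\int_{Q_h(z)}U(y)\,\ud y.
\]
The first order derivatives of $U^h$ are the averages of those of $U$, and the average of a continuous function is $C^1$. Hence $U^h$ is $C^2$ and, with $Q=Q_h(z)$,
\begin{equation}\label{eq:hess}
U^h_{x_ix_j}(z)=\frac1{|Q|}\int_{Q^i}\big[U_{x_j}(y+he_i)-U_{x_j}(y)\big]\,\ud S(y).
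\end{equation}
As $h\downarrow0$, the function $U^h$ and its first order derivatives converge to those of $U$ locally uniformly. If $z\in E\setminus\partial\cC$, then $Q_h(z)$ avoids the closed set $\partial\cC$ for small $h$, and $U^h_{x_ix_j}(z)$ is the average of $U_{x_ix_j}$ over $Q_h(z)$. Therefore
\begin{equation}\label{eq:pw}
L^h:=\sum_{i,j}\beta^{ij}U^h_{x_ix_j}\longrightarrow L\qquad\text{pointwise on }E\setminus\partial\cC.
\end{equation}
Let $K_R:=[0,R]\times[-R,R]^m$. We will show that for every $R>0$ there is a constant $C_R$ such that
\begin{equation}\label{eq:goal}
|L^h(z)|\le C_R\qquad\text{whenever }Q_h(z)\subset K_R.
\end{equation}

Assume \eqref{eq:goal} for now. Apply It\^o's formula for $C^2$ functions of a c\`adl\`ag semi-martingale \cite[Thm.\ II.33]{Pr} to $U^h(Z_t)$. The jumps $\Delta X^i_u=\gamma^i(Z_{u-})\Delta A^i_u$ are absolutely summable by \eqref{eq:int}, so the terms $U^h_{x_i}(Z_{u-})\Delta X^i_u$ in that formula cancel the jump part of the integrals against $A^i$. The result is \eqref{eq:ito} for $U^h$, with $\frac12L^h(Z_{u-})$ as the second order integrand.

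Fix $T>0$ and let $h=1/n\to0$. Almost every path of $Z$ on $[0,T]$ lies, together with its left limits, in some $K_R$ with $R=R(\omega)$. Let $\eps_h$ be the largest of the supremum norms on $K_R$ of $U^h-U$ and of its first order derivatives. Then $\eps_h\to0$, and we treat the terms of \eqref{eq:ito} in three groups.
\begin{itemize}
\item \emph{The second order term.} By \ref{A1} and Fubini's theorem, a.s.\ $Z_{u-}\notin\partial\cC$ for a.e.\ $u$. By \eqref{eq:goal}, $|L^h(Z_{u-})|\le C_{R+1}$ for $u\le T$. So \eqref{eq:pw} and dominated convergence give $L^h(Z_{u-})\to\one_{\{Z_{u-}\notin\partial\cC\}}L(Z_{u-})$ in $L^1([0,T],\ud u)$, a.s.
\item \emph{The stochastic integrals.} We have $\int_0^T|\sigma^{ij}(U^h-U)_{x_i}|^2(Z_{u-})\,\ud u\le\eps_h^2I_T\to0$ a.s. Convergence of the integrands in this sense implies that the integrals against $B^j$ converge uniformly on $[0,T]$ in probability \cite[Prop.\ 3.2.26]{KS}.
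\item \emph{All other terms.} Since $K_R$ is convex, the jump of $(U^h-U)(Z)$ at time $u$ has size at most $\eps_h\sum_i|\gamma^i(Z_{u-})\Delta A^i_u|$. (The same estimate for $U$ shows that the series in \eqref{eq:ito} converges absolutely.) Hence replacing $U$ by $U^h$ changes the remaining terms by at most $\eps_h(2+T+I_T)$ in total, for all $t\le T$.
\end{itemize}
Both sides of the formula for $U^h$ thus converge uniformly on $[0,T]$ in probability to the two sides of \eqref{eq:ito}. As $T$ is arbitrary, it only remains to prove \eqref{eq:goal}.

\subsection{Proof of \eqref{eq:goal}}\label{sec:bound}

For a cube $Q$ of side $h$ and a continuous field $F=(F^1,\ldots,F^m)$ on $Q$, define the flux
\[
\Phi(F,Q):=\sum_i\int_{Q^i}\big[F^i(y+he_i)-F^i(y)\big]\,\ud S(y).
\]
It is linear in $F$, and it is additive when $Q$ is cut into equal subcubes, because the contributions of shared faces cancel. Directly from the definition,
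\begin{equation}\label{eq:osc}
|\Phi(F,Q)|\le m\,h^m\osc_QF,\qquad\text{where }\ \osc_QF:=\max_i\sup_{y,y'\in Q}|F^i(y)-F^i(y')|.
\end{equation}

Fix $K=K_R$ and a cube $Q=Q_h(z)\subset K$. Let $\ell$ be a Lipschitz constant on $K$ for all the $\beta^{ij}$, with respect to the maximum norm, and let $\kappa:=\max_j\sup_K|U_{x_j}|$. Cut $Q$ into $N^{m+1}$ subcubes of side $h/N$. Call a subcube \emph{bad} if its interior meets $\partial\cC$, and \emph{good} otherwise.

\medskip
\emph{Step 1. There are at most $(m+1)(4N)^m$ bad subcubes.} By \ref{A3} and the definition of $\cC$, the function $\one_\cC$ is monotonic along every line parallel to a coordinate axis. It therefore attains its maximum and its minimum over a subcube at vertices, as one sees by moving the coordinates of a point to endpoints one at a time. A bad subcube contains points of both $\cC$ and $\cD$. So it has a vertex in each of these sets, and hence an edge with one endpoint in $\cC$ and the other in $\cD$. By monotonicity, each of the $(m+1)(N+1)^m$ lines of the grid contains at most one such edge. An edge belongs to at most $2^m$ subcubes and $N+1\le2N$, so the claim follows.

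\medskip
\emph{Step 2. The continuous field $V:=\beta\nabla U$ satisfies}
\begin{equation}\label{eq:flux}
|\Phi(V,Q)|\le c\,|Q|,\qquad c:=c_K+m^2\ell\kappa.
\end{equation}
Let $q$ be a good subcube and $q'$ a smaller concentric cube. On $q'$ the field $V$ is Lipschitz in $\bm x$. The fundamental theorem of calculus and Fubini's theorem give
\[
\Phi(V,q')=\int_{q'}\sum_iV^i_{x_i}\,\ud y=\int_{q'}\Big(L+\sum_{i,j}\beta^{ij}_{x_i}U_{x_j}\Big)\ud y,
\]
so that $|\Phi(V,q')|\le c|q'|$. Letting $q'$ increase to $q$ and using the continuity of $V$, we get $|\Phi(V,q)|\le c|q|$.

For a bad subcube, \eqref{eq:osc} gives $|\Phi(V,q)|\le m(h/N)^m\omega_N$, where $\omega_N$ is the largest oscillation of $V$ over a subcube. Summing over all subcubes and using Step 1,
\[
|\Phi(V,Q)|\le c|Q|+m(m+1)(4h)^m\,\omega_N.
\]
Since $V$ is uniformly continuous on $Q$, we have $\omega_N\to0$ as $N\to\infty$. This proves \eqref{eq:flux}.

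\medskip
\emph{Step 3. Conclusion.} By \eqref{eq:hess}, $|Q|\,L^h(z)$ is the flux through $Q$ of the field $y\mapsto\beta(z)\nabla U(y)$. This field equals $V+W$, where $W(y):=(\beta(z)-\beta(y))\nabla U(y)$. On $Q$ we have $|W^i|\le m\ell\kappa h$, so \eqref{eq:osc} gives $|\Phi(W,Q)|\le2m^2\ell\kappa|Q|$. Together with \eqref{eq:flux} this yields
\[
|L^h(z)|=\frac{|\Phi(V,Q)+\Phi(W,Q)|}{|Q|}\le c_K+3m^2\ell\kappa.
\]
The right-hand side does not depend on $z$ or $h$. So \eqref{eq:goal} holds, and the theorem is proved.\hfill$\square$

\end{document}
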